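\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Connectedness of Moduli Spaces of Surface Singularities]
{Connectedness of the Moduli Spaces of Normal and of Gorenstein Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

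\begin{abstract}
We prove that the space of all normal complex surface singularities is connected, and that so is the space of all normal Gorenstein surface singularities. Every such singularity, smoothable or not, is joined to a smooth point by a finite chain of flat families. For isolated Gorenstein singularities of dimension nine the corresponding statement is false.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the connected components of the space of all normal surface singularities and of its Gorenstein part.

Natanzon and Pratoussevitch~\cite{NP} described the components of the space of hyperbolic Gorenstein quasi-homogeneous surface singularities (GQHSS). By work of Dolgachev~\cite{Do}, these singularities are cones over orbifold curves polarised by an $m$-th root of the canonical bundle. The components are separated by the level~$m$, the signature and an Arf invariant. The topological type is constant on each of them.

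We drop quasi-homogeneity and let singularities vary in arbitrary flat families, so that the topology may change and a singular point may split. All smoothable singularities then lie in one component. Many singularities are not smoothable, for instance the simple elliptic ones of degree at least~$10$ (see~\cite{Pi} and the survey~\cite{Gr}). The question is whether these make up further components.

\medskip\noindent
{\bf Definition:}
A {\it family of isolated singularities\/} is a flat morphism $\mathcal X\to S$ of complex spaces whose non-smooth locus is proper over~$S$ with finite fibres. To each fibre we attach the multigerm of all its singular points. Two multigerms of normal surfaces are {\it deformation equivalent\/} if they are joined by a finite chain in which any two consecutive members are attached to fibres of one family of normal surfaces over a connected base. If all fibres are required to be Gorenstein, we speak of {\it Gorenstein deformation equivalence}.

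\medskip
Properness ensures that no singular point is lost along the way. A smooth point gives the empty multigerm. The equivalence classes are what we mean by the connected components of the moduli space. Our results are as follows.

\medskip\noindent
{\bf Theorem:}
{\it
\begin{enumerate}[1)]
\item Every normal surface singularity is deformation equivalent to a smooth point.
\item Every normal Gorenstein surface singularity is Gorenstein deformation equivalent to a smooth point.
\item The cone over the Grassmannian $\Gr(2,6)$, an isolated Gorenstein singularity of dimension nine, cannot be joined to a smooth point by families of isolated Gorenstein singularities.
\end{enumerate}}

\medskip
Thus an invariant of normal, or of Gorenstein, surface singularities which vanishes on smooth points, and whose sum over the singular points is constant in families, is identically zero. Part~2 may be seen as a local analogue of Reid's proposal~\cite{Re} that Calabi--Yau threefolds are connected by degenerations and smoothings.

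The closest earlier results known to us concern lower dimensions. Bozlee~\cite{B1} proved that the stack of reduced connected curves of given genus is connected, and then that each of its irreducible components meets the smoothable one~\cite{B2}. His method varies a singularity inside its normalisation, which leaves no freedom for a normal singularity. For finite Gorenstein algebras see~\cite{HJNY}. That bordism can obstruct smoothing is classical~\cite{RT}.

\medskip
The proof begins with Pinkham's degeneration of a surface to the cone over a curve section $(C,L)$, see~\cite{Pi}. Cones vary flatly only as long as $h^1(L^k)$ is constant, and we have no control over the components of the corresponding Brill--Noether loci. Our main tool avoids this difficulty. We choose $C$ with $h^1(L)$ cusps and exchange each cusp for a tail of genus one, as in~\cite{Sc}, attached at an orbifold node as in the theory of spin curves~\cite{Co}. The whole of $H^1(L)$ then sits on the tails, and the rest of the curve moves freely in an irreducible moduli space. In the Gorenstein case $C$ is a canonical curve and $L$ is a theta characteristic. To produce enough cusps we glue a rational surface to the given one.

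\medskip
The paper is arranged in the following way. In section~\ref{sec-link} we use linkage to show that certain non-normal surfaces may be allowed in a chain. In section~\ref{sec-cones} we connect cones over cuspidal curves. In section~\ref{sec-caps} we construct the rational surfaces needed in the Gorenstein case. The Theorem is proved in section~\ref{sec-moduli}.

We work over~$\C$. ``Local complete intersection'' is abbreviated to lci and ``Cohen--Macaulay'' to CM. A cusp is an ordinary cusp $y^2=x^3$.

\section{Admissible surfaces and linkage}
\label{sec-link}

\subsection{Deformation classes}

We write $[Y,0]$ for the deformation class of a germ which is a normal surface, and put $[Y,0]=0$ if $Y$ is smooth at~$0$ or does not contain~$0$. Classes are added by disjoint union. An isolated complete intersection singularity is smoothable, so its class is~$0$. Lemma~\ref{lem-local} and Proposition~\ref{prop-link} have Gorenstein versions, in which all surfaces are Gorenstein at the marked point and the classes are Gorenstein deformation classes. We prove both versions together.

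\begin{lem}
\label{lem-local}
Let $\mathcal Y\subset S\times\C^N$ be flat over~$S$ near $(b,0)$, and let $Y_b$ be a normal surface at~$0$ or miss~$0$. If $b'$ is close enough to~$b$ and $Y_{b'}$ is lci outside~$0$, then $[Y_b,0]=[Y_{b'},0]$.
\end{lem}

\begin{proof}
Near~$0$ the fibre $Y_b$ has no other singular point. So a suitable neighbourhood of $(b,0)$ in $\mathcal Y$ is a family of isolated singularities over a connected neighbourhood of~$b$. The CM and Gorenstein properties are open, hence its fibres are normal, resp.\ normal Gorenstein. The singular points of $Y_{b'}$ other than~$0$ have class~$0$.
\end{proof}

\begin{mydef}
An {\it admissible surface\/} $(W,o)$ is an affine CM scheme of finite type and pure dimension two which is lci outside the marked point~$o$. An {\it admissible family\/} is a flat morphism of affine schemes of finite type, with a section, whose fibres are admissible surfaces. We write $(W_1,o_1)\approx(W_2,o_2)$ if the two surfaces are joined by a chain of admissible families over connected bases. The chain is {\it Gorenstein\/} if all fibres are Gorenstein.
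\end{mydef}

\subsection{General links}

Put $c=N-2$. If $Y\subset\A^N$ has ideal~$I$ and $f=(f_1,\dots,f_c)$ are elements of~$I$, then the {\it link\/} of~$Y$ by~$f$ is the scheme $Y'$ with ideal $(f):I$. Suppose that $Y$ is CM of pure dimension two and $\dim V(f)\le2$. Then $Y'$ is CM of pure dimension two or empty, and its link by~$f$ is~$Y$, see~\cite[Proposition~1.3]{PS}.

The same holds locally in families. If $\mathcal Y$ is flat with such fibres, and the fibres of $V(f)$ have dimension at most two, then $\mathcal Y'$ is flat and its fibres are the links of the fibres of~$\mathcal Y$. Indeed, $((f):I)/(f)\cong\mathcal Ext^c(\OO_{\mathcal Y},\OO)$ is flat and commutes with base change. So its inclusion into $\OO_{V(f)}$ is injective on fibres and has a flat cokernel.

The next lemma is of a standard kind, compare~\cite{PS,HU}.

\begin{lem}
\label{lem-general}
Let $W\subset\A^N$ be CM of pure dimension two (or empty) and lci outside~$0$. Let $h$ be a column of $s$ generators of its ideal, let $A\in\Mat_{c\times s}(\C)$ be general and put $f=Ah$. Then $\dim V(f)\le2$, and the link $W'$ is generically reduced and lci outside~$0$. If $W$ is generically reduced, then $W'$ has finitely many singular points.
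\end{lem}

\begin{proof}
The pairs $(z,A)$ with $z\notin W$ and $Ah(z)=0$ form a vector bundle over $\A^N\setminus W$. By generic smoothness, $V(f)\setminus W=W'\setminus W$ is smooth of dimension two or empty.

Cover $W\setminus0$ by finitely many open sets on which the ideal of~$W$ is generated by a regular sequence $u=(u_1,\dots,u_c)$. There $h=Gu$ with $G$ of rank~$c$ along~$W$, and $f=Mu$ with $M=AG$. For each $z\in W$ the map $A\mapsto M(z)$ is onto the space of $c\times c$ matrices, in which those of corank at least two have codimension four. Hence, for general~$A$:
\begin{itemize}
\item $M$ has corank at most one on $W\setminus0$;
\item $\det M$ vanishes identically on no component of $W\setminus0$ or of $\Sing W\setminus0$;
\item $\det M=0$ defines a smooth curve in the smooth locus of~$W$.
\end{itemize}
Where $M$ is invertible, $W'$ is empty. Where $M$ has corank one, we may change generators so that $f=(u_1,\dots,u_{c-1},mu_c)$, with $m$ a unit multiple of $\det M$. Then $W'=V(u_1,\dots,u_{c-1},m)$, which is lci.

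Thus $\dim(W\cap W')\le1$, and $W'$ is generically smooth. At a smooth point of~$W$ lying on $W'$, the functions $u_1,\dots,u_c,m$ have independent differentials, so $W'$ is smooth there. Therefore $\Sing W'\subset\{0\}\cup(W'\cap\Sing W)$. This set is finite if $\dim\Sing W\le1$.
\end{proof}

\subsection{From admissible to normal surfaces}

\begin{prop}
\label{prop-link}
If $(W_1,o_1)\approx(W_2,o_2)$ and both surfaces are normal at their marked points, then $[W_1,o_1]=[W_2,o_2]$. If the chain is Gorenstein, the same holds for Gorenstein deformation classes.
\end{prop}

\begin{proof}
Two admissible families with a common fibre can be glued along it, their bases being glued at a point. The result is again flat~\cite[Th\'eor\`eme~2.2]{Fe}. So we may assume that $W_1$ and $W_2$ are fibres of one family $\mathcal W\to T$ with $T$ connected. Embed it in $T\times\A^N$ with the marked points at the origin.

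Let $h$ be a column of $s$ generators of the ideal~$I$ of~$\mathcal W$. Over $T\times\Mat_{c\times s}$ put $f=Ah$ and $I'=(f):I$. Choose a column $h'$ of $s'$ generators of $I'$ which begins with the entries of~$f$. Over
$$P=T\times\Mat_{c\times s}\times\Mat_{c\times s'}$$
put $f'=A'h'$, and let $\mathcal W''$ be defined by $(f'):I'$.

Let $P_0\subset P$ be the open set over which the fibres of $V(f)$ and $V(f')$ have dimension at most two at the origin. Over $P_0$ the family $\mathcal W''$ is flat along the origin. Let $P_1$ be the set of $b\in P_0$ such that $W''_b$ misses the origin or is normal there (and Gorenstein, in the Gorenstein version). It is Zariski open.

Fix $t\in T$. For general $A$, the point $b_t=(t,A,(\mathbf1,0))$ lies in $P_0$ and has $f'=f$, so that $W''_{b_t}=W_t$. In the Gorenstein version it follows that $W''_b$ is Gorenstein at the origin for general $b$ over~$t$. Now apply Lemma~\ref{lem-general} twice. For general $b$ over~$t$, the surface $W''_b$ is CM with finitely many singular points, hence normal, and it is lci outside the origin.

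This has two consequences. First, the open map $P_1\to T$ is surjective with irreducible fibres, so $P_1$ is connected. Second, the constructible set of $b\in P_1$ with $W''_b$ lci outside the origin is dense, so it contains a dense open subset~$P_2$.

Put $\kappa(b)=[W''_b,0]$ for $b\in P_1$. By Lemma~\ref{lem-local}, $\kappa(b)=\kappa(b')$ whenever $b'\in P_2$ is close enough to~$b$. Let $\Pi$ be an irreducible component of~$P_1$. In the classical topology $\Pi\cap P_2$ is connected and dense in~$\Pi$, so $\kappa$ is constant on~$\Pi$. Hence $\kappa$ is constant on~$P_1$. If $W_t$ is normal at the origin, then $b_t\in P_1$ and $\kappa(b_t)=[W_t,0]$.
\end{proof}

\section{Cones over cuspidal curves}
\label{sec-cones}

\subsection{Cones over orbicurves}
\label{subsec-cones}

An {\it orbicurve\/} $E$ is a connected reduced projective lci curve, some of whose nodes carry the orbifold structure $[\{\xi\eta=0\}/\mu_2]$, where $\mu_2$ acts by $-1$ on both coordinates. A {\it polarisation\/} is a line bundle $\LL$, of positive degree on every component, on whose fibres at these nodes $\mu_2$ acts non-trivially. Cohomology is computed on the underlying curve by taking invariants. Put
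$$\Cone(E,\LL)=\Spec\bigoplus_{k\ge0}H^0(E,\LL^k),$$
marked by its vertex.

The complement $U$ of the vertex is the complement of the zero section in $\LL^{-1}$ (compare~\cite{AH}). It is lci, since $\mu_2$ acts freely in the charts. Negative powers of $\LL$ have no sections, so the ring of the cone is $H^0(U,\OO)$ and has depth two at the vertex. Thus the cone is admissible. If $\LL^2\cong\omega_E$, then $\omega_U$ is trivial and the cone is Gorenstein.

Consider a flat family of polarised orbicurves over a reduced affine base, in which each $h^1(\LL^k)$, $k\ge0$, is constant. By Grauert's theorem the direct images of the $\LL^k$ are locally free and commute with base change. Hence the cones form an admissible family.

\subsection{Cuspidal data and bodies}

\begin{mydef}
A {\it cuspidal datum of type\/} $(g,d,r)$ consists of a connected reduced projective lci curve~$C$ of arithmetic genus~$g$, an ample line bundle~$L$ of degree~$d$, and cusps $q_1,\dots,q_r$ of~$C$, such that:
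\begin{enumerate}[(a)]
\item $L^2\otimes\omega_C^{-1}$ is trivial (the {\it spin\/} kind) or ample (the {\it positive\/} kind);
\item evaluation at the $q_i$ maps $H^0(L)$ onto $\C^r$ and maps $H^0(\omega_C\otimes L^{-1})$ isomorphically onto~$\C^r$.
\end{enumerate}
A {\it body of type\/} $(g,d,r)$ consists of a connected reduced projective lci curve~$B$ of arithmetic genus $g-r$, a sum $Q=b_1+\dots+b_r$ of distinct smooth points, and a line bundle $\Lambda$ of degree $d-r$, such that:
\begin{enumerate}[(i)]
\item $\Lambda^2\otimes\omega_B^{-1}$ is trivial (spin kind) or ample (positive kind);
\item $\Lambda^2(Q)$ is ample;
\item $H^1(\Lambda)=0$.
\end{enumerate}
\end{mydef}

\begin{lem}
\label{lem-body}
Given a cuspidal datum, let $\nu:B\to C$ be the normalisation at $q_1,\dots,q_r$, let $b_i=\nu^{-1}(q_i)$ and let $\Lambda=\nu^*L(-Q)$. Then $(B,Q,\Lambda)$ is a body of the same type and kind.
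\end{lem}

\begin{proof}
We have $\nu^*\omega_C=\omega_B(2Q)$. So $\Lambda^2\otimes\omega_B^{-1}=\nu^*(L^2\otimes\omega_C^{-1})$, which gives~(i).

Suppose that a component $\Sigma$ of~$C$ contains $n\ge1$ of the~$q_i$. By~(b), $n\le h^0(\Sigma,L)$. Since $\Sigma$ is integral of positive arithmetic genus, $h^0(\Sigma,L)\le\deg L|_\Sigma$. So $\Lambda^2(Q)$ has degree $2\deg L|_\Sigma-n>0$ over~$\Sigma$. This gives~(ii).

Put $M=\omega_C\otimes L^{-1}$. Sections of $\nu^*L(-2Q)$ are the sections of~$L$ vanishing at all~$q_i$. By duality and~(b),
$$h^1(\nu^*M)=h^0(\nu^*L(-2Q))=h^0(L)-r=h^1(M)-r.$$
Since $\chi(\nu^*M)=\chi(M)+r$, every section of $\nu^*M$ comes from~$C$. By~(b) again, $H^0(\nu^*M(-Q))=0$. This space is dual to $H^1(\Lambda)$, which gives~(iii).
\end{proof}

Let $T$ be the cuspidal cubic with a smooth point~$\infty$. To a body we attach a polarised orbicurve $(E,\LL)$. Glue a copy $T_i$ of~$T$ to~$B$ by identifying $\infty$ with~$b_i$, give these $r$ nodes the orbifold structure, and put
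$$\LL|_B=\Lambda(\tfrac12Q),\qquad\LL|_{T_i}=\OO_T(\tfrac12\infty).$$
The gluing of $\LL$ is unique up to isomorphism, because $\LL$ can be rescaled on each tail. The construction also works for families of bodies, Zariski locally on the base: trivialise $\Lambda$ and the normal bundles along the sections~$b_i$, and attach constant tails.

\begin{lem}
\label{lem-coh}
For $k=0,1,2$ and $k\ge3$ the number $h^1(E,\LL^k)$ is $g$, $r$, $\varepsilon$ and~$0$ respectively. Here $\varepsilon=1$ for the spin kind and $\varepsilon=0$ for the positive kind. For the spin kind $\LL^2\cong\omega_E$.
\end{lem}

\begin{proof}
The arithmetic genus of~$E$ is~$g$. Even powers of $\LL$ descend to line bundles on the underlying curve. The bundle $\LL^2\otimes\omega_E^{-1}$ is trivial on the tails and equals $\Lambda^2\otimes\omega_B^{-1}$ on~$B$. For the spin kind it is therefore trivial. For the positive kind its inverse has no sections. This settles $k=2$. For even $k\ge4$ the bundle $\LL^k\otimes\omega_E^{-1}$ is ample, so $h^1(\LL^k)=0$.

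For $k=2j+1$ the sheaf of invariants of $\LL^k$ is the direct sum
$$\Lambda^k(jQ)\oplus\bigoplus_{i=1}^r\OO_{T_i}(j\infty).$$
For $j=0$ this has $h^1=r$, by~(iii). For $j\ge1$ the tails contribute nothing. The square of $\Lambda^{k-2}(jQ)$ is $(\Lambda^2(Q))^{k-2}(Q)$, which is ample. By~(i), $\Lambda^k(jQ)\otimes\omega_B^{-1}$ is then ample too, and $B$ contributes nothing.
\end{proof}

\subsection{Connecting the cones}

\begin{lem}
\label{lem-tails}
Let $(E,\LL)$ be attached to the body of a cuspidal datum $(C,L)$. Then $\Cone(C,L)\approx\Cone(E,\LL)$. For the spin kind the chain is Gorenstein.
\end{lem}

\begin{proof}
Let $t$ be the coordinate on $\A^1$ and $u$ a local parameter of~$B$ at~$b_i$. Blow up $B\times\A^1$ along the ideal $(u,t^2)$, for every~$i$. One chart has coordinates $v=u/t^2$ and~$t$. The other is $\{uw=t^2\}$. Give the latter the orbifold structure $u=\xi^2$, $w=\eta^2$, $t=\xi\eta$.

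Pinch each section $\sigma=\{v=0\}$ into a cusp, that is, replace the structure sheaf along it by $\OO_{\A^1}+I_\sigma^2$. We obtain a flat family $\mathcal C\to\A^1$ with a morphism $\rho:\mathcal C\to C$. Its fibre is $C$ for $t\ne0$ and $E$ for $t=0$.

The union $\mathcal T$ of the tails is a Cartier divisor on the orbifold $\mathcal C$, with equation $\xi=0$ at the nodes. The bundle $\rho^*L(-\mathcal T)$ equals $L$ for $t\ne0$. It restricts to $\nu^*L(-\frac12Q)=\Lambda(\frac12Q)$ on~$B$. Since $B+\mathcal T$ is a fibre, it restricts to $\OO(\frac12\infty)$ on each tail. So it equals $\LL$ on~$E$.

By (a) and~(b), the numbers $h^1(C,L^k)$ are $g,r,\varepsilon,0,0,\dots$ They agree with those of Lemma~\ref{lem-coh}, and subsection~\ref{subsec-cones} applies.
\end{proof}

\begin{prop}
\label{prop-cones}
Let $(C,L)$ and $(C',L')$ be cuspidal data of the same kind and of the same type $(g,d,r)$, with $g-r\ge2$. Then $\Cone(C,L)\approx\Cone(C',L')$. For the spin kind the chain is Gorenstein.
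\end{prop}

\begin{proof}
By Lemmas~\ref{lem-coh} and~\ref{lem-tails} it is enough to join any two bodies of this type and kind by families of bodies.

A reduced projective lci curve is smoothable~\cite[Corollary~29.10]{Ha}. After an \'etale base change, the points $b_i$ and the bundle $\Lambda$ extend to the smoothing, since the relative Picard space is smooth. Squaring is \'etale on it, so for the spin kind $\Lambda$ extends as a square root of the dualising sheaf. The remaining conditions are open. Hence every body deforms to one with $B$ smooth.

Smooth bodies of the positive kind form an open part of the universal Picard stack of degree $d-r$ over $\mathcal M_{g-r,r}$, which is irreducible. For the spin kind, (iii) says that $h^0(\Lambda)=0$. The smooth stack of spin curves of genus at least two has exactly two connected components (the case of level two without orbifold points in~\cite{NP}; see also~\cite{Co}). They are distinguished by the parity of~$h^0$, see~\cite{M2}. So smooth spin bodies form an open part of the irreducible stack of $r$-pointed even spin curves.
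\end{proof}

\section{Rational caps}
\label{sec-caps}

\begin{prop}
\label{prop-cap}
Let $D$ be a smooth projective curve of genus $\gamma\ge2$ and $\alpha\in H^0(K_D)$ a form with simple zeros. Let $\mathcal V\subset H^0(K_D)$ be a subspace of dimension $\ell+1$ containing~$\alpha$, and let $k>2\gamma$ be odd. For every sufficiently large~$N$ there is a rational projective surface~$R$, with at most rational double points and containing $D$ in its smooth locus, such that:
\begin{enumerate}[1)]
\item $K_R+D$ is ample and $(K_R+D)^2=\frac12k(k-3)N-3k+7+\gamma$.
\item Each $\beta\in H^0(K_D)$ is the residue of a unique $\Omega_\beta\in H^0(K_R+D)$.
\item The zero divisor of $\Omega_\alpha$ is reduced and has cusps at smooth points $z_1,\dots,z_\ell$ of $R\setminus D$. If $\beta\in\mathcal V$ and $\Omega_\beta$ vanishes at all~$z_j$, then $\beta\in\C\alpha$.
\end{enumerate}
\end{prop}

We call $R$ a {\it cap\/} for $(D,\alpha,\mathcal V)$.

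\begin{proof}
Fix a morphism $x:D\to\PP^1$ of degree~$k$, and note that $k\ge5$. A section $f$ of $x^*\OO(N)$ maps $D$ into the total space of $\OO(N)$, an open subset of the Hirzebruch surface $\mathbb F_N$. Trivialise $\OO(N)$ over the affine line and call the fibre coordinate~$y$.

Call a value in $\C$ {\it good\/} if it is neither a branch value of~$x$ nor the image of a zero of~$\alpha$. Near a good value, $D$ has $k$ sheets, on which
$$\alpha=a_i(x)\,dx,\qquad\beta=b_i(x)\,dx,\qquad f=f_i(x).$$
Here $a_i\ne0$. Also $\sum a_i=\sum b_i=0$, since $\PP^1$ has no holomorphic forms. If $\beta\notin\C\alpha$, then $\beta/\alpha$ has positive degree less than~$k$ and is not a function of~$x$. So $(b_i)$ is not proportional to $(a_i)$ at a general good value.

Put $\eta_\beta=\sum_ib_i\,dy/(y-f_i)$ and $u_i=1/f_i$. Near $y=0$ we have
$$\eta_\beta=-\Big(\sum_ib_iu_i+O(y)\Big)dy,\qquad\eta_\alpha=-\sum_{n\ge0}c_n\,y^n\,dy,\qquad c_n=\sum_ia_iu_i^{n+1}.$$

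\medskip\noindent
{\it Step 1: jets producing cusps.}
At a fixed good value let $\mathcal Q\subset\C^k$ be the set $c_0=c_1=0$. The form $c_1$ has rank at least $k-2\ge3$ on the hyperplane $c_0=0$. So $\mathcal Q$ is irreducible of codimension two and spans this hyperplane. A general $u\in\mathcal Q$ therefore has distinct non-zero coordinates, and satisfies $\sum b_iu_i\ne0$ for a given $(b_i)$ not proportional to~$(a_i)$. At such a point $dc_0,dc_1,dc_2$ are independent, by the Vandermonde determinant. In particular $c_2\ne0$ at a general point of~$\mathcal Q$.

We can thus choose, one after another, distinct good values $x_1,\dots,x_\ell$ and such general points $u^{(1)},\dots,u^{(\ell)}$ so that the linear forms
$$\beta\mapsto\sum_ib_i(x_j)\,u_i^{(j)},\qquad j=1,\dots,\ell,$$
are independent on $\mathcal V/\C\alpha$. By the implicit function theorem, $u^{(j)}$ extends to holomorphic functions $u_i(x)$ near~$x_j$ with $c_0=(x-x_j)^3$ and $c_1=0$. We require $f_i$ to have the same $3$-jet at $x_j$ as $1/u_i$. Then $\sum c_ny^n$ is $(x-x_j)^3+c_2(x_j)y^2$ plus terms of higher weight. So it defines a cusp at $z_j=(x_j,0)$.

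\medskip\noindent
{\it Step 2: an auxiliary fibre.}
Choose $\beta_0\in H^0(K_D)\setminus\C\alpha$ and another general good value~$x_0$. On the fibre over~$x_0$, regard $\eta_\alpha$ and $\eta_{\beta_0}$ as sections of $\omega_{\PP^1}(f_1+\dots+f_k)$. The first does not vanish at the~$f_i$.

By the expansions above, a double zero of $\eta_\alpha$ at a given point imposes two conditions on the configuration $(f_i)$. So does a common zero of the two forms. The point varies in one dimension only. Hence we can prescribe distinct values $f_i(x_0)$ such that $\eta_\alpha$ has simple zeros, none of them shared with~$\eta_{\beta_0}$.

\medskip\noindent
{\it Step 3: the surface.}
These choices do not depend on~$N$. For large~$N$, the sections~$f$ with the prescribed jets form an affine space which surjects onto the sections over any subscheme of length at most four lying outside the chosen fibres.

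Take $f$ general in this space. At the finitely many ramification points of~$x$ we have $df\ne0$, and none of them is identified with another point of~$D$. Pairs and triples of points in a fibre of~$x$ form one-dimensional families, whereas a tangency or a triple point imposes two conditions. So $D$ maps birationally onto a nodal curve $D_0\subset\mathbb F_N$. The branches at its nodes are transverse to the fibres, and no node lies on a chosen fibre.

Let $\tilde R$ be the blow-up of the nodes. It contains~$D$, and it satisfies~2) because it is rational. Near the chosen fibres $\Omega_\beta=\eta_\beta\wedge dx$, since a logarithmic form on $\PP^1$ is determined by its residues. So Step~1 gives the assertions about the~$z_j$ in~3).

Let $\sigma$ be the zero section of $\OO(N)$ and $F$ a fibre. Then $D_0\sim k\sigma$ and $K_{\mathbb F_N}+D_0\sim(k-2)\sigma+(N-2)F$. The number of nodes is $\delta=\binom k2N-k+1-\gamma$. Hence $(K_{\tilde R}+D)^2=(k-2)(kN-4)-\delta$. This is the number in~1), and it is positive for large~$N$.

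\medskip\noindent
{\it Step 4: ampleness and reducedness.}
On an exceptional curve, $K_{\tilde R}+D$ has degree~$1$ and $D$ has degree~$2$. On the strict transform of a fibre through $j\le(k-1)/2$ nodes, these degrees are $k-2-j>0$ and $k-2j>0$. Every other irreducible curve meets the fibre over~$x_0$, on which $|K_{\tilde R}+D|$ has no base point. So $K_{\tilde R}+D$ is nef.

The divisor of $\Omega_\alpha$ cuts reduced divisors on~$D$ and on the fibre over~$x_0$. Each of its components meets one of these two curves, so it is reduced.

Let $\Sigma$ be an irreducible curve with $(K_{\tilde R}+D)\cdot\Sigma=0$. Then $\Sigma\ne D$, and $\Sigma^2<0$ by the index theorem. So $\Sigma$ is either a $(-1)$-curve with $D\cdot\Sigma=1$ or a $(-2)$-curve disjoint from~$D$. If it meets the divisor of $\Omega_\alpha$, then it is a component of that divisor. Being smooth, it therefore contains no cusp~$z_j$.

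Contract such $(-1)$-curves one at a time, and then contract the remaining such $(-2)$-curves. The curve $D$ is unchanged, and $K+D$ is the pull-back of the corresponding Cartier divisor downstairs. On the resulting surface~$R$ this divisor is ample by Nakai's criterion, and 1)--3) hold.
\end{proof}

\section{Moduli spaces of singularities}
\label{sec-moduli}

\subsection{Projective surfaces and their sections}

Let $(X,o)$ be a normal surface singularity. It is algebraic~\cite{Ar}. After compactifying and resolving the other singular points, we may assume that $X$ is a normal projective surface, smooth outside~$o$.

We use Mumford's vanishing theorem~\cite{M1}: $H^1(A^{-1})=0$ for an ample line bundle~$A$ on a normal projective surface. We also glue projective surfaces $Z_1,Z_2$ along a smooth curve~$D$ contained in their smooth loci~\cite{Fe}. The union $Z=Z_1\cup_DZ_2$ has normal crossings along~$D$. Ample line bundles which agree on~$D$ glue to an ample line bundle on~$Z$. There is an exact sequence
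\begin{equation}
\label{eq-glue}
0\to\OO_{Z_1}(-D)\to\OO_Z\to\OO_{Z_2}\to0.
\end{equation}

In the next two lemmas, $Z$ is a connected reduced projective CM surface which is lci outside a point~$o$.

\begin{lem}
\label{lem-sweep}
Let $C\subset Z\setminus o$ be a reduced ample Cartier divisor with $H^1(\OO_Z(kC))=0$ for all integers~$k$, and put $L=\OO_C(C)$. Then $C$ is connected and $(Z\setminus C,o)\approx\Cone(C,L)$. If $\omega_Z\cong\OO_Z(C)$, the chain is Gorenstein.
\end{lem}

\begin{proof}
This is Pinkham's construction~\cite{Pi}. Let $\mathcal A=\bigoplus_{k\ge0}H^0(\OO_Z(kC))$ and let $t\in\mathcal A_1$ define~$C$. Then $\mathcal A$ is flat over $\C[t]$, with fibre $Z\setminus C$ for $t\ne0$. By the vanishing, $\mathcal A/t\mathcal A=\bigoplus H^0(C,L^k)$. In particular $h^0(\OO_C)=1$. The section is given by $s\mapsto(s/t^k)(o)\,t^k$ for $s\in\mathcal A_k$. If $\omega_Z\cong\OO_Z(C)$, then $Z$ is Gorenstein and $L^2\cong\omega_C$.
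\end{proof}

\begin{lem}
\label{lem-cusps}
Let $y_1,\dots,y_p\ne o$ be distinct smooth points of~$Z$, let $H$ be ample and let $G$ be a Cartier divisor. For large~$n$ the system $|G+nH|$ contains a reduced curve which misses~$o$ and has cusps at the~$y_i$.
\end{lem}

\begin{proof}
Let $J$ be the ideal sheaf which is trivial away from the~$y_i$ and equals $(v^2-u^3)+(u,v)^4$ in local coordinates at each of them. For large~$n$ the sheaf $J(G+nH)$ is globally generated. A general section has cusps at the~$y_i$ and vanishes neither at~$o$ nor on a component of $\Sing Z$. By Bertini's theorem its divisor is generically reduced. Being CM, it is reduced.
\end{proof}

\subsection{Normal singularities}

\begin{lem}
\label{lem-positive}
Let $Z$ be as above, with $H^1(\OO_Z)=0$. Let $H$ be ample and $p=h^0(\omega_Z)$. For large~$n$ there is $C\in|nH|$ such that $(C,\OO_C(C))$, with $p$ of its cusps, is a positive cuspidal datum, and $(Z\setminus C,o)\approx\Cone(C,\OO_C(C))$.
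\end{lem}

\begin{proof}
The sheaf $\omega_Z$ is torsion free. So we can choose smooth points $y_1,\dots,y_p\ne o$ at which evaluation is an isomorphism $H^0(\omega_Z)\to\C^p$. Take $C$ as in Lemma~\ref{lem-cusps}, with $G=0$, and put $L=\OO_C(C)$.

For large~$n$, Serre vanishing and duality give $H^1(\OO_Z(kC))=0$ for all $k\ne0$, and also $H^0(\omega_Z(-C))=H^1(\omega_Z(-C))=0$. So Lemma~\ref{lem-sweep} applies, and $H^0(\omega_Z)$ restricts isomorphically onto $H^0(\omega_C\otimes L^{-1})$. Since $|nH|$ separates the~$y_i$, condition~(b) holds.

Finally, $\mathcal Hom(\omega_Z,\OO_Z(n_0H))$ is globally generated for some~$n_0$. Hence $L^2\otimes\omega_C^{-1}=\OO_C(nH)\otimes(\omega_Z|_C)^{-1}$ is ample for $n>n_0$.
\end{proof}

\begin{thm}
\label{thm-normal}
Every normal surface singularity is deformation equivalent to a smooth point.
\end{thm}

\begin{proof}
Let $H_0$ be very ample on~$X$, and let $D\in|H_0|$ be a smooth curve missing~$o$. Embed $D$ in $\PP^3$ by four general sections of $H_0|_D$. It lies on a smooth surface $S\subset\PP^3$ of any sufficiently large degree~$s$, see~\cite{KA}.

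Put $Z=X\cup_DS$, and let $H$ be obtained by gluing $H_0$ and $\OO_S(1)$. By~\eqref{eq-glue} and Mumford's theorem, $H^1(\OO_Z)=0$. Write
$$\chi(\OO_Z(kH))=\tfrac12dk^2-\tfrac12ek+1+p,$$
where $d,e$ are integers and $p=h^0(\omega_Z)$. By~\eqref{eq-glue}, $p\ge p_g(S)$, and $e$ is $s(s-4)$ plus a constant. So we may assume $p\ge2$ and $e>0$.

Let $\pi:Z'\to\PP^1\times\PP^1$ be the double cover branched along a smooth curve of bidegree $(4,2p+2)$. Then $K_{Z'}=\pi^*\OO(0,p-1)$, $H^1(\OO_{Z'})=0$ and $p_g(Z')=p$. Put
$$m=2(p-1)e,\qquad H'=\pi^*\OO\big(e^2,(p-1)^2d\big).$$
Then $H'$ is ample, $H'^2=m^2d$ and $K_{Z'}\cdot H'=me$. So $(Z',H')$ and $(Z,mH)$ have the same Hilbert polynomial.

Mark any point $o'\in Z'$, and apply Lemma~\ref{lem-positive} to both pairs with the same large~$n$. The two positive data have the same type, and their genus exceeds $p+1$. Proposition~\ref{prop-cones} gives $(Z\setminus C,o)\approx(Z'\setminus C',o')$. By Proposition~\ref{prop-link}, $[X,o]=[Z',o']=0$.
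\end{proof}

\subsection{Gorenstein singularities}

\begin{lem}
\label{lem-spin}
Let $Y$ be a normal projective Gorenstein surface, lci outside a point~$o$. Let $D\not\ni o$ be a smooth connected curve of genus at least two in its smooth locus, with $K_Y+D$ ample and $H^1(\OO_Y(-D))=0$. Let $s\in H^0(K_Y+D)$ have a reduced zero divisor which misses~$o$ and is transverse to~$D$. Suppose that this divisor has cusps at points $y_1,\dots,y_p\notin D$, and that evaluation at them is an isomorphism $H^0(K_Y)\to\C^p$.

Let $\alpha$ be the residue of~$s$, let $\mathcal V$ be the space of residues of $H^0(K_Y+D)$, and let $R$ be a cap for $(D,\alpha,\mathcal V)$. Then $Z=Y\cup_DR$ contains a spin datum $(C,L)$ of type $(g,g-1,r)$, where
$$g-1=(K_Y+D)^2+(K_R+D)^2,\qquad r=h^0(K_Y+D)-1.$$
Moreover $(Z\setminus C,o)\approx\Cone(C,L)$ by a Gorenstein chain.
\end{lem}

\begin{proof}
The surface $Z$ is Gorenstein and lci outside~$o$. The bundle $\omega_Z$ restricts to $K_Y+D$ and $K_R+D$, so it is ample. Its sections are the pairs of forms with opposite residues. Hence $H^0(\omega_Z)\cong H^0(K_Y+D)$.

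By~\eqref{eq-glue}, $H^1(\OO_Z)=0$. For $k\ge1$ consider
$$0\to\omega_Z^{-k}\to\omega_Z^{-k}|_Y\oplus\omega_Z^{-k}|_R\to\omega_D^{-k}\to0.$$
Mumford's theorem and $H^0(\omega_D^{-k})=0$ give $H^1(\omega_Z^{-k})=0$. By duality, $H^1(\omega_Z^k)=0$ for all integers~$k$.

Let $C$ be the zero divisor of $\bar s=(s,-\Omega_\alpha)$ and put $L=\omega_Z|_C$. Then $C$ is reduced, $L^2\cong\omega_C$, and Lemma~\ref{lem-sweep} applies. We have $g-1=\deg L=\omega_Z^2$. The space $H^0(L)=H^0(\omega_Z)/\C\bar s$ has dimension~$r$.

Mark the cusps $y_1,\dots,y_p$ on~$Y$ and $z_1,\dots,z_\ell$ on~$R$. Their number is $p+\dim\mathcal V-1=r$. Suppose that a section of $\omega_Z$ vanishes at all of them. By Proposition~\ref{prop-cap}, its residue is a multiple of~$\alpha$. After subtracting a multiple of~$\bar s$, it is an element of $H^0(K_Y)$ which vanishes at the~$y_i$, and so it is zero. Thus evaluation $H^0(L)\to\C^r$ is bijective. As $\omega_C\otimes L^{-1}\cong L$, condition~(b) holds.
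\end{proof}

\begin{thm}
\label{thm-gor}
Every normal Gorenstein surface singularity is Gorenstein deformation equivalent to a smooth point.
\end{thm}

\begin{proof}
Let $H$ be ample on~$X$. Choose smooth points $y_1,\dots,y_p\ne o$ at which evaluation is an isomorphism $H^0(K_X)\to\C^p$. For large~$n$, Lemma~\ref{lem-cusps} gives a section $s$ of $K_X+nH$ with a reduced divisor which misses~$o$ and has cusps at the~$y_i$. Take $D\in|nH|$ general. Then the hypotheses of Lemma~\ref{lem-spin} hold with $Y=X$, and $r=h^0(K_X+D)-1\ge1$.

Keep these choices fixed and let the parameter $N$ of the cap grow. We obtain Gorenstein chains from $(Z\setminus C,o)$ to cones over spin data of type $(g,g-1,r)$, with $r$ fixed and $g$ arbitrarily large.

Now let $D'$ be any smooth curve of genus $r+1$, with a form $\alpha'$ which has simple zeros. Choose $k_1>2r+2$ odd and put $k_2=1+2k_1(k_1-3)$. Then $\frac12k_2(k_2-3)\equiv-1$ modulo $k_1(k_1-3)$. So $\frac12k_1(k_1-3)$ and $\frac12k_2(k_2-3)$ are coprime.

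Let $Y'$ be a cap for $(D',\alpha',\C\alpha')$ with parameters $k_1,N_1$. It satisfies the hypotheses of Lemma~\ref{lem-spin} with $s=\Omega_{\alpha'}$, $p=0$ and a general marked point~$o'$. Indeed $H^1(\OO_{Y'}(-D'))=0$, because $H^1(\OO_{Y'})=0$ and $D'$ is connected. Apply that lemma using a cap with parameters $k_2,N_2$. We obtain a surface $Z'$, smooth at~$o'$, and a spin datum of type $(g',g'-1,r)$ with
$$g'=\tfrac12k_1(k_1-3)N_1+\tfrac12k_2(k_2-3)N_2+\text{constant}.$$
Both $N_i$ range over all sufficiently large integers. By coprimality, so does~$g'$.

Choose the parameters so that $g=g'\ge r+2$. Proposition~\ref{prop-cones} gives a Gorenstein chain from $(Z\setminus C,o)$ to $(Z'\setminus C',o')$. By Proposition~\ref{prop-link}, the Gorenstein deformation class of $(X,o)$ is that of $(Z',o')$, which is zero.
\end{proof}

\subsection{A second component in dimension nine}

\begin{thm}
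\label{thm-nine}
The cone over $V=\Gr(2,6)$ in its Pl\"ucker embedding cannot be joined to a smooth point by families of isolated Gorenstein singularities.
\end{thm}

\begin{proof}
A generator of the dualising sheaf of an isolated Gorenstein singularity gives a spin structure on its link. This does not depend on the generator, because units have square roots. In a deformation the generator extends. Take a nearby fibre in a Milnor ball and remove small balls around its singular points. The result is a spin bordism between the original link and the links of these points. So the sum of the spin bordism classes of the links is constant in a connected family. It suffices to show that the link~$M$ of our cone does not bound.

The link is the circle bundle $\pi:M^{17}\to V$ of $\OO(-1)$. It is simply connected. Since $K_V=\OO(-6)$, the manifold $V$ is spin, and the unique spin structure of~$M$ is pulled back from~$V$.

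For a real vector bundle~$F$ on~$M$, let $\ind(M,F)$ be the dimension modulo~$2$ of the kernel of the real skew-adjoint Dirac operator twisted by~$F$. It depends only on the symbol, is additive in~$F$, and vanishes if $(M,F)$ is a spin boundary~\cite{AS,LM}. Take $F=\pi^*F_0$, where $F_0$ is the second exterior power of the real tangent bundle of~$V$. If $M=\partial W$, then $F$ is the restriction of $\lambda^2(TW-2)\in KO(W)$. In that case $\ind(M,F)=0$.

The real spinor bundle of~$M$ is the pull-back of that of~$V$. We may compute the index with the horizontal Dirac operator plus the vertical derivative multiplied by the grading operator. Its kernel is a real representation of the circle, and non-trivial irreducible real representations of the circle have dimension two. The invariant part is the kernel of the twisted Dirac operator of~$V$. Hence
$$\ind(M,F)\equiv\chi\big(V,(F_0\otimes\C)(-3)\big)\pmod2.$$
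With $T$ the holomorphic tangent bundle, $F_0\otimes\C=\wedge^2T\oplus\wedge^2T^*\oplus\End T$. The first two summands contribute equally, by Serre duality.

Let $S$ and $Q$ be the tautological bundles. Then $\End T$ is the sum of $\OO$, $\mathfrak{sl}(S)$, $\mathfrak{sl}(Q)$ and $\mathfrak{sl}(S)\otimes\mathfrak{sl}(Q)$. Twist by $\OO(-3)$ and add $(5,4,3,2,1,0)$ to the highest weights. We get
$$(2,1,3,2,1,0),\quad(3,0,3,2,1,0),\quad(2,1,4,2,1,-1),\quad(3,0,4,2,1,-1).$$
By Bott's theorem~\cite{Bo}, the first three bundles have no cohomology, since their weights have a repeated entry. The last weight is a permutation of $(4,3,2,1,0,-1)$ with four inversions, so the last bundle has only a one-dimensional~$H^4$. Therefore $\chi((\End T)(-3))=1$ and $\ind(M,F)=1$.
\end{proof}

Theorems~\ref{thm-normal}, \ref{thm-gor} and~\ref{thm-nine} together give the Theorem of the introduction.

\begin{rem}
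{\bf Quasi-homogeneous singularities:}
By Theorem~\ref{thm-gor}, all hyperbolic GQHSS, of every level, signature and Arf invariant, lie in one component of the space of Gorenstein surface singularities. This is consistent with~\cite{NP}, since our chains change the topological type and leave the quasi-homogeneous locus.
\end{rem}

\begin{rem}
{\bf Open questions:}
We have not shown that every normal surface singularity occurs in a deformation of a smoothable one, which would be the analogue of~\cite{B2}. Nor do we know the smallest dimension in which the space of isolated Gorenstein singularities is disconnected. The results above show that it is disconnected in dimension nine and connected in dimension two.
\end{rem}

\end{document}
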